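\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{times}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\poly}{poly}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\runin}[1]{\vspace{0.1in}\noindent\textbf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{On the Complexity of Finding a Mixed Equilibrium in\\
Simultaneous First Price Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider two bidders with submodular valuations who compete for $m$ items,
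each sold in its own first price auction. Every mixed Nash equilibrium of this
game is known to have high welfare. We ask whether the bidders can find one.

We show that they cannot do so efficiently: for some constant $\eps>0$, finding
any $\eps$-approximate mixed Nash equilibrium takes $2^{\Omega(m)}$ bits of
randomized communication. The same holds for all-pay auctions, and for every
convex combination of the first and second price rules except the second price
rule itself, where an efficient algorithm is known. The reason is that these
auctions are universal. Every $N\times N$ game can be embedded in an auction with
$O(\log N)$ items, so that every approximate equilibrium of the auction yields an
approximate equilibrium of the game.
\end{abstract}

\section{Introduction}

The simplest way to run a combinatorial auction is to hold a separate auction for
each item, all at the same time. A long line of work shows that this simplicity
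costs little welfare. Under the first price rule, every mixed Nash equilibrium
obtains a $1-1/e$ fraction of the optimal welfare if the valuations are submodular
\cite{ST13}, and half of it if they are subadditive \cite{FFGL13}. Both bounds are
tight \cite{CKST16}, and constant bounds are also known for all-pay auctions
\cite{ST13,CST15}.

Mixed strategies cannot be avoided here. Hassidim, Kaplan, Mansour and Nisan
\cite{HKMN11} showed that pure equilibria of the first price game correspond to
Walrasian equilibria, which often do not exist, even with submodular bidders. They
proposed mixed equilibria as a prediction for markets that have no clearing
prices. Such a prediction is convincing only if the bidders can reach it. In this
paper we show that in general they cannot.

\runin{The Setting.} Two bidders, Alice (bidder $1$) and Bob (bidder $2$), compete
for a set $M$ of $m$ items. Bidder $i$ has a valuation $v_i:2^M\to\mathbb R$ that
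is monotone, satisfies $v_i(\emptyset)=0$, and is \emph{submodular}: the marginal
value of an item does not increase as the bundle grows. Valuations are
\emph{normalized} if $v_i(M)\le1$. The utility of a bidder is the value of the
bundle won minus the total payment.

Each bidder places a nonnegative real bid on each item, and the item goes to the
higher bidder. Ties are broken independently for each item, by a coin with an
arbitrary fixed bias (deterministic priorities are allowed). Payments are governed
by parameters $\mu,\lambda\in[0,1]$. If the winning bid on an item is $b$ and the
losing bid is $b'$, then
\[
\text{the winner pays }\ \mu b+(1-\mu)b'
\qquad\text{and the loser pays }\ \lambda b'.
\]
We call this the \emph{$(\mu,\lambda)$-auction}. The first price, all-pay and
second price auctions are the cases $(1,0)$, $(1,1)$ and $(0,0)$.

A mixed strategy is a distribution over bid vectors with bounded support. The
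\emph{regret} of a bidder is the supremum of what the bidder can gain in
expectation by deviating. A pair of mixed strategies is an
\emph{$\eps$-equilibrium} if both regrets are at most $\eps$. In the communication
problem each bidder knows only his or her own normalized valuation. The bidders
run a randomized protocol, and each outputs his or her own mixed strategy. The
outputs must form an $\eps$-equilibrium with probability at least $2/3$.%
\footnote{We assume that each bid in the output can be written with $\poly(m)$
bits. Equilibria of this form exist (Appendix~\ref{app}). The assumption is not
needed if both bidders learn both strategies.}

\runin{Our Goal: The Cost of Reaching a Mixed Equilibrium.} Most of what is known
about finding equilibria in simultaneous auctions concerns the second price rule.
There, Christodoulou, Kov\'acs and Schapira \cite{CKS16} showed that for submodular
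bidders a greedy algorithm finds a pure equilibrium without overbidding, using
polynomially many value queries. Dobzinski, Fu and Kleinberg \cite{DFK15} showed
that finding such a pure equilibrium takes exponential communication for
subadditive bidders. For the intermediate class of XOS valuations they proved a
query lower bound against a restricted family of deterministic algorithms. Cai and
Papadimitriou \cite{CP14} proved computational hardness of Bayes--Nash equilibria,
and Daskalakis and Syrgkanis \cite{DS16} proved computational hardness of no-regret
learning, in a way that extends to the first price rule.%
\footnote{A separate literature studies the computational complexity of Bayes--Nash
equilibria of a single first price auction (e.g., \cite{FGHLP23,CCCPS26}). Those
games have short descriptions, so communication is not an obstacle in them.}

None of these results limits the communication needed to find a mixed Nash
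equilibrium, and to our knowledge no superpolynomial lower bound was known for any
class of valuations. We prove an exponential one.

\runin{Theorem:} For every $\mu>0$ there is a constant $\eps>0$ such that, for
every $\lambda$, finding an $\eps$-equilibrium of the $(\mu,\lambda)$-auction with
two submodular bidders takes $2^{\Omega(m)}$ bits of communication.

\vspace{0.1in}\noindent The protocol may be randomized, and it may return any
approximate equilibrium, whatever its welfare. The bound is tight up to the
constant in the exponent, since $O(2^m)$ bits suffice. The condition $\mu>0$ is
necessary by \cite{CKS16}. So among all convex combinations of the first and second
price rules, the second price rule is the only tractable one. The theorem also
separates solution concepts: an approximate coarse correlated equilibrium of the
same auction can be found with polynomial communication (Appendix~\ref{app}). The
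guarantee of \cite{ST13} applies to coarse correlated equilibria as well, so it is
the Nash prediction that is out of reach, and not the welfare.

The lower bound follows from a structural result, which says that these auctions
are as rich as arbitrary two-player games.

\runin{Theorem:} For all $\mu,\eta>0$ there is $\eps>0$ such that every
$N\times N$ game can be turned into a $(\mu,\lambda)$-auction with two submodular
bidders and $O(\log N)$ items, in which every $\eps$-equilibrium yields an
$\eta$-equilibrium of the game. The valuation of each bidder depends only on the
payoff matrix of the corresponding player.

\vspace{0.1in}\noindent We combine this with the lower bound for general games of
Babichenko and Rubinstein \cite{BR17}, as sharpened by G\"o\"os and Rubinstein
\cite{GR18}. The embedding also gives exponential lower bounds for value and demand
queries and for uncoupled dynamics, and a conditional lower bound on running time
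when the valuations are written out in full.

\runin{Sending Messages through an Auction.} The lower bound of \cite{DFK15} is a
reduction from disjointness, and it exploits the fact that a pure equilibrium may
fail to exist. That route is closed to us. Approximate mixed equilibria always
exist and have short certificates, a fact that underlies the work of Roughgarden
\cite{R14}. A direct encoding of a game faces a different difficulty. Suppose that
Alice is to announce an action by winning a particular bundle. Bob can change that
bundle by outbidding her, and the prices that she faces depend on which bundle she
usually picks. We need a way of choosing an action that is free for Alice and
beyond Bob's control.

We find it in the \emph{correlation} between bids. If an auction consists of many
separate small markets, then expected utilities depend only on the marginal
distribution of the bids in each market. A bidder can therefore change the joint
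distribution across markets at no cost. In Section~\ref{sec:gadget} we construct a
small market with a \emph{sender} and a \emph{receiver}. In each of its approximate
equilibria, the number of items that the sender wins fluctuates, and it is almost
determined by her own bids. The fluctuation comes from the lack of clearing prices,
as in the AND-OR game of \cite{HKMN11}. The sender's control comes from the
concavity of the receiver's valuation, which makes him average out his own
randomness. We never need to solve for the equilibria of this market.

In Section~\ref{sec:embedding} a bidder correlates many copies of this market in
order to spell out a codeword, and a small bonus rewards each pair of codewords
according to the game. Error-correcting codes play a similar role in
\cite{Rub16,BR17}. The bonus is made submodular by adding a concave function of the
number of items won. This is a known device, used for example in \cite{DFK15} on
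bundles of one fixed size. Here the number of items won is random, so the concave
term affects incentives, and we have to send messages in a way that keeps this
number nearly constant.

\section{A Market with a Sender and a Receiver}\label{sec:gadget}

From now on we fix $\mu>0$. All constants, including those hidden in asymptotic
notation, depend only on $\mu$ unless stated otherwise. In particular they do not
depend on $\lambda$ or on the tie-breaking coins. Two properties of the payment
rule will be used repeatedly.
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item[(F1)] A bidder pays at most his bid, and a winner pays at least $\mu$ times
his bid.
\item[(F2)] Fix the opposing bid and the coin. Raising a bid by $\delta$ never turns
a win into a loss and never lowers the payment. If the winner does not change, the
payment grows by at most $\delta$.
\end{enumerate}

Fix a rational $0<\gamma\le\mu^2/100$. The market $\Gamma_L$ has a set $R$ of $L$
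\emph{small} items and one \emph{large} item $h$. The valuations of the sender
(she) and the receiver (he) are, respectively,
\[
f(S)=\max\Big\{\frac{|S\cap R|}{L},\ \mathbf 1[h\in S]\Big\},\qquad
g(S)=\frac{|S\cap R|}{L}-\frac12\Big(\frac{|S\cap R|}{L}\Big)^2
+\gamma\cdot\mathbf 1[h\in S].
\]
Both are normalized, monotone and submodular. (Note that $f$ is the minimum of $1$
and an additive function.) Given a pair of mixed strategies, let $z$ be the
fraction of $R$ that the sender wins. The receiver's value for his share of $R$ is
then $(1-z^2)/2$. Let $\zeta$ be the conditional expectation of $z$ given the
sender's bid vector. Thus $\zeta\in[0,1]$ is a function of her bids alone.

\begin{lemma}\label{lem:gadget}
There is a rational constant $c\in(0,1/3]$ such that for every $L\ge1/c$, every
$L^{-2}$-equilibrium of $\Gamma_L$ satisfies
\[
\E\big[(z-\zeta)^2\big]\le 1/L\qquad\text{and}\qquad \Var\zeta\ge c.
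\]
\end{lemma}

The first inequality is short. The second needs two claims about a single item,
which we prove before returning to the lemma.

\begin{claim}\label{cl:control}
If $L\ge3$, every $L^{-2}$-equilibrium of $\Gamma_L$ satisfies
$\E[(z-\zeta)^2]\le1/L$.
\end{claim}
\begin{proof}
Let the receiver draw his bids on the different items independently, each from its
marginal distribution. This preserves his expected payment, his probability of
winning $h$, and the function $\zeta$. Given the sender's bids, $z$ is now an
average of $L$ independent bits, so its conditional variance is at most $1/(4L)$.
Since $\E[z^2]=\E[\zeta^2]+\E[(z-\zeta)^2]$, he gains at least
$\frac12\big(\E[(z-\zeta)^2]-\frac1{4L}\big)$. This gain is at most $L^{-2}$, and
$\frac1{4L}+\frac2{L^2}\le\frac1L$.
\end{proof}

\runin{A Single Item.} In the next two claims there is only one item, and the bids
of the sender and the receiver are independent random variables $X$ and $Y$.

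\begin{claim}\label{cl:single}
Suppose that the receiver has value $u\in[0,1]$ and regret at most $\xi$.
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item[(a)] For $p>u/\mu$, the probability that he wins with a bid of at least $p$
is at most $\xi/(\mu p-u)$.
\item[(b)] If the sender wins with probability $\pi$, her expected payment is at
least $\mu u\pi^2/4-\xi$.
\end{enumerate}
\end{claim}
\begin{proof}
For (a), let the receiver replace every bid of at least $p$ by $0$. He gains at
least $\mu p-u$ whenever he was winning with such a bid, and he loses nothing in
the other cases.

For (b), assume $u\pi>0$ and let the receiver bid $\max\{Y,p\}$ with $p=u\pi/2$.
His payment grows by at most $p$, and he takes the item whenever the sender was
winning it with a bid below $p$. That event therefore has probability at most
$(p+\xi)/u$. So the sender wins with a bid of at least $p$ with probability at
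least $\pi/2-\xi/u$, and her expected payment is at least
$\mu p(\pi/2-\xi/u)\ge\mu u\pi^2/4-\xi$.
\end{proof}

\begin{claim}\label{cl:secure}
Suppose that the receiver has value $\gamma$, the sender has value $w\in[1/2,1]$,
and both regrets are at most $\xi>0$. Then the sender has a bid $x^*$ that loses
with probability $o(1)$ and has regret $o(1)$, where $o(1)$ refers to $\xi\to0$.
\end{claim}
\begin{proof}
Let $\rho=\xi^{1/2}$ and $\delta=\xi^{1/4}$, and choose $\bar x$ with
$\Pr[X>\bar x]\le\rho\le\Pr[X\ge\bar x]$. Let the receiver replace every bid above
$\bar x+2\delta$ by $\bar x+\delta$. When he does so and $X\le\bar x$, he still
wins and saves at least $\mu\delta$. When $X>\bar x$ he loses at most
$\gamma\le1$, by (F2). By independence,
\[
\Pr[Y>\bar x+2\delta]\cdot\big((1-\rho)\mu\delta-\rho\big)\le\xi ,
\]
and so $\Pr[Y>\bar x+2\delta]=o(1)$.

The regret of a pure bid is nonnegative, and its average over $X$ is at most
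$\xi$. Hence some bid $x\ge\bar x$ has regret at most $\xi/\rho=o(1)$. We divide
into two cases.

\vspace{0.05in}\noindent\textbf{Case 1:} $x\le w$. Take $x^*=x+3\delta$, which
loses only if $Y>\bar x+2\delta$. If moving from $x$ to $x^*$ does not change the
winner, it costs at most $3\delta$. If it does, the sender gains the value $w$ and
pays at most $w+3\delta$. So the regret of $x^*$ is $o(1)$.

\vspace{0.05in}\noindent\textbf{Case 2:} $x>w$. Take $x^*=x$, and let $\ell$ be the
probability that it loses. Whenever $x$ loses and $X\le\bar x$, the receiver also
beats $X$, and he does so with a bid of at least $1/2$. By independence and
Claim~\ref{cl:single}(a), $(1-\rho)\ell\le\xi/(\mu/2-\gamma)=o(1)$.
\end{proof}

\subsection*{Proof of Lemma \ref{lem:gadget}}

Suppose that no $c$ works. By Claim~\ref{cl:control} there is a sequence of
$L^{-2}$-equilibria with $L\to\infty$ and $\Var\zeta\to0$. Along this sequence
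$\Var z=\Var\zeta+\E[(z-\zeta)^2]\to0$ as well. Put
\[
a=\E z,\qquad \sigma=\E|z-a|,\qquad \xi=\sigma+2/L=o(1).
\]
Let $I$ indicate that the sender wins $h$, let $\pi=\E I$, and let $P_R$ and $P_h$
be her expected payments on $R$ and on $h$.

Since $z$ is nearly constant, the bidders behave on individual items as if they
had additive valuations. Specifically:
\begin{itemize}
\setlength{\itemsep}{0pt}
\item On each item $j\in R$, after all bids on $j$ are multiplied by $L$, the
receiver has regret at most $\xi$ for the value $a$. Indeed, if he changes only his
bid on $j$ and the winner of $j$ changes, then his value changes in magnitude by
$(z\pm\frac1{2L})/L$. Replacing this quantity by $a/L$ causes an expected error of
at most $(\sigma+\frac1{2L})/L$, and his true gain is at most $L^{-2}$.
\item On $h$, the receiver has regret at most $\xi$ for the value $\gamma$.
\item On $h$, the sender has regret at most $\xi$ for the value $1-a$, because her
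marginal value for $h$ is $1-z$.
\end{itemize}
The sender's probabilities of winning the items of $R$ average to $a$. So
Claim~\ref{cl:single}(b) and convexity give
\begin{equation}\label{eq:payments}
P_R\ge\mu a^3/4-\xi,\qquad P_h\ge\mu\gamma\pi^2/4-\xi.
\end{equation}
Define the sender's \emph{cost} to be one minus her expected utility. It equals
\begin{equation}\label{eq:cost}
\E[(1-z)(1-I)]+P_R+P_h=\kappa+P_R\pm o(1),\qquad
\text{where }\kappa=(1-a)(1-\pi)+P_h .
\end{equation}
No deviation lowers her cost by more than $o(1)$. We try three deviations. Below,
$X_j$ denotes her equilibrium bid on item $j$.

First, she bids $0$ on $R$ and $\max\{X_h,2\gamma/\mu\}$ on $h$. She loses $h$ only
if the receiver was winning it with a bid of at least $2\gamma/\mu$, which has
probability at most $\xi/\gamma$ by Claim~\ref{cl:single}(a). Her cost is thus at
most $P_h+2\gamma/\mu+o(1)$. By \eqref{eq:cost}, $P_R\le\mu/50+o(1)$, and by
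\eqref{eq:payments}, $a^3\le0.08+o(1)$. Hence $a\le1/2$ from some point on.

Second, she bids $0$ on $R$, and on $h$ she uses the bid $x^*$ of
Claim~\ref{cl:secure} for $w=1-a$. Since $x^*$ has regret $o(1)$ for this value,
her expected payment is at most $w-(w\pi-P_h)+o(1)=\kappa+o(1)$. She loses $h$ with
probability $o(1)$, so her cost is at most $\kappa+o(1)$. By \eqref{eq:cost},
$P_R=o(1)$, and by \eqref{eq:payments}, $a=o(1)$.

Third, she bids $0$ on $h$ and $\max\{X_j,p/L\}$ on each $j\in R$, where
$p=(a+\sqrt\xi)/\mu=o(1)$. By Claim~\ref{cl:single}(a) she loses each item of $R$
with probability at most $\sqrt\xi$. Her cost is thus at most
$\sqrt\xi+P_R+p=o(1)$. By \eqref{eq:cost}, $\kappa=o(1)$. Therefore $\pi\to1$ and
$P_h\to0$, which contradicts \eqref{eq:payments}. \qed

\section{Embedding a Game in an Auction}\label{sec:embedding}

An \emph{$N\times N$ game} is a pair of matrices $A,B\in[0,1]^{N\times N}$. A pair
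$(p,q)$ of distributions on $[N]$ is an $\eta$-equilibrium of the game if
$p^\top Aq\ge\max_k(Aq)_k-\eta$ and $p^\top Bq\ge\max_l(p^\top B)_l-\eta$.

\begin{theorem}\label{thm:embed}
For every $\eta\in(0,1)$ there is $\eps=\Omega(\eta^{10})$ with the following
property. For every $N\ge2$ there are a set $M$ of $O(\eta^{-4}\log N)$ items, maps
$\alpha,\beta:2^M\to[N]$, and maps $A\mapsto v_1$ and $B\mapsto v_2$ from payoff
matrices to normalized monotone submodular valuations on $M$. If $S$ is the bundle
that Alice wins in any $\eps$-equilibrium of the $(\mu,\lambda)$-auction with
valuations $v_1,v_2$, then the distributions of $\alpha(S)$ and $\beta(S)$ form an
$\eta$-equilibrium of $(A,B)$.
\end{theorem}

The proof has three parts. We first build the valuations from copies of $\Gamma_L$
and a small bonus. We then show that in equilibrium each bidder nearly maximizes
the bonus over all ways of correlating the copies. Finally, we show that a suitable
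correlation announces any desired action, and we deduce the equilibrium conditions
of the game. Throughout, $L\ge1/c$ is a sufficiently large integer, which will be
chosen at the end to be $\Theta(\eta^{-2})$.

\subsection{Proof part I: the valuations}

By the Gilbert--Varshamov bound there are words $e_1,\ldots,e_N\in\{-1,1\}^n$ with
$n=O(\log N)$, any two of which differ in at least $n/4$ positions.

The items are divided into $2n$ \emph{blocks} $b=(i,t)$, where $i\in\{1,2\}$ and
$t\in[n]$. We say that bidder $i$ \emph{owns} the block $(i,t)$. Each block has two
\emph{halves}, labeled $+$ and $-$, and each half consists of $L$ copies of
$\Gamma_L$. In every copy the owner of the block is the sender and the other bidder
is the receiver. There are $4nL$ copies and $4nL(L+1)$ items.

Given an allocation, let $z_G$ be the fraction of the small items of copy $G$ that
its sender holds. Let $Z_b^+$ and $Z_b^-$ be the averages of $z_G$ over the two
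halves of block $b$. These numbers form a vector $Z\in[0,1]^{4n}$. Every item is
allocated, so either bidder's bundle determines $Z$.

\runin{Reading the Actions.} Let $c$ be the constant of Lemma~\ref{lem:gadget}. Fix
a twice continuously differentiable function $\chi:\mathbb R\to[-1,1]$ that has
period $2c$ and attains both $1$ and $-1$.%
\footnote{One can think of $\chi(x)=\cos(\pi x/c)$. To keep all values rational, we
take the even function of period $2c$ with $\chi(cs)=1-2(6s^5-15s^4+10s^3)$ for
$s\in[0,1]$.}
The \emph{signal} of block $b$ is $\chi(Z_b^+-Z_b^-)$. The correlation of bidder
$i$'s signals with the word $e_k$ is
\[
r^i_k(Z)=\frac1n\sum_{t=1}^n e_{k,t}\cdot\chi\big(Z^+_{(i,t)}-Z^-_{(i,t)}\big)
\in[-1,1].
\]
Let $\psi(r)=(\max\{4r-3,0\})^3$. On $[-1,1]$ this function is convex, is twice
continuously differentiable, takes values in $[0,1]$, and satisfies
$\psi(r)\ge1-12(1-r)$. Define $p_k(Z)=\psi(r^1_k(Z))$ and
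$q_l(Z)=\psi(r^2_l(Z))$, and let
\[
H_1(Z)=\sum_k p_k(Z)\Big(1+\sum_l A_{kl}\,q_l(Z)\Big),\qquad
H_2(Z)=\sum_l q_l(Z)\Big(1+\sum_k B_{kl}\,p_k(Z)\Big).
\]
In each formula, the term $1$ rewards a bidder for announcing some action, and the
other term is the payoff of the game.

\begin{claim}\label{cl:smooth}
For every $Z\in[0,1]^{4n}$ and each $i$, at most one $k$ has $r^i_k(Z)>3/4$. In
particular $\|p(Z)\|_1,\|q(Z)\|_1\le1$ and $H_i(Z)\in[0,2]$. Moreover:
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item[(a)] $\|p(Z)-p(Z')\|_1+\|q(Z)-q(Z')\|_1=O(\|Z-Z'\|_1/n)$.
\item[(b)] For some integer constant $K$, the first partial derivatives of $H_i$
are at most $K/n$ in absolute value. The second partial derivatives are at most
$K/n$ in absolute value if both variables belong to the same block, and at most
$K/n^2$ otherwise.
\end{enumerate}
\end{claim}
\begin{proof}
For $k\ne k'$ we have $r^i_k+r^i_{k'}\le\frac1n\sum_t|e_{k,t}+e_{k',t}|\le3/2$,
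which gives the first statement. The functions $\psi,\psi',\psi''$ are bounded on
$[-1,1]$ and vanish on $[-1,3/4]$. So at any point, at most one $p_k$ and one $q_l$
contribute to the derivatives of order at most two. The first derivatives of
$r^i_k$ are $O(1/n)$. Its second derivatives are $O(1/n)$ within a block and are
zero across blocks. The chain and product rules now give (b), and integrating along
the segment from $Z$ to $Z'$ gives (a).
\end{proof}

\runin{Restoring Submodularity.} Let $U^i_b=Z_b^++Z_b^-$ if bidder $i$ owns $b$, and
let $U^i_b=2-Z_b^+-Z_b^-$ otherwise. Thus $U^i_b\in[0,2]$ is proportional to the
number of small items that $i$ holds in block $b$. Let $\bar U^i$ be the average of
$U^i_b$ over the $2n$ blocks. With $\phi(u)=6u-u^2$, define
\[
C_i(Z)=\phi(\bar U^i)+\frac1{2n}\sum_b\phi(U^i_b),\qquad
W_i(Z)=H_i(Z)+2K\cdot C_i(Z).
\]
The function $W_i$ takes values in $[0,2+32K]$, and its first partial derivatives
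are $O(1/n)$. We write $W_i(S)$ for its value when bidder $i$ holds $S$ and the
other bidder holds $M\setminus S$.

\begin{claim}\label{cl:submodular}
The set function $W_i$ is monotone and submodular.
\end{claim}
\begin{proof}
Use as variables the fractions of small items that $i$ holds in the $4n$ halves.
Each of them is $Z_b^\pm$ or $1-Z_b^\pm$, so the bounds of
Claim~\ref{cl:smooth}(b) still apply. On $[0,2]$ we have $\phi'\ge2$ and
$\phi''=-2$. Hence the first derivatives of $2KC_i$ are at least $4K/n$. Its second
derivatives are at most $-2K/n$ within a block, and equal $-K/n^2$ across blocks.
It follows that all first derivatives of $W_i$ are nonnegative and all second
derivatives, including the diagonal ones, are nonpositive. Adding a small item
increases one variable by a fixed amount, so its marginal value is nonnegative and
does not increase as the bundle grows. Large items do not affect $W_i$.
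\end{proof}

Let $V_i(S)$ be the sum, over all copies $G$, of the value ($f$ or $g$) that bidder
$i$ has in $G$ for the items of $S$ in $G$. The valuation of bidder $i$ is
\begin{equation}\label{eq:valuation}
V_i(S)+\frac n{L^3}\big(W_i(S)-W_i(\emptyset)\big).
\end{equation}
We call the second term the \emph{bonus}. The valuation is monotone and submodular,
and it depends only on the matrix of player $i$. For large $L$ it is at most $5nL$,
and we obtain $v_i$ by dividing it by $5nL$. Set $\eps=1/(5L^5)$. Payments scale
with the bids, so an $\eps$-equilibrium for $v_1,v_2$ is, after rescaling the bids,
an $(n/L^4)$-equilibrium for the valuations \eqref{eq:valuation}. We fix such an
equilibrium and work with \eqref{eq:valuation} for the rest of the section.

Finally, let $\alpha(S)$ be the index $k$ with $r^1_k>3/4$ when Alice holds $S$, and
let $\alpha(S)=1$ if there is no such index. Define $\beta(S)$ from $r^2$ in the
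same way.

\subsection{Proof part II: correlation is free}

Restricting the two equilibrium strategies to a copy $G$ gives a pair of strategies
for $\Gamma_L$. We call $G$ \emph{good} if this pair is an $L^{-2}$-equilibrium of
$\Gamma_L$. A block is good if all of its copies are good.

\begin{claim}\label{cl:good}
All but $O(n/L)$ blocks are good.
\end{claim}
\begin{proof}
Apart from the bonus, a bidder's utility is the sum of his utilities in the copies.
A bidder can switch to nearly optimal bids in all copies at once, and this lowers
the bonus by $O(n/L^3)$ at most. So the regrets of the two bidders, summed over all
copies, are $O(n/L^3)$. At most $O(n/L)$ copies can have a regret above $L^{-2}$.
\end{proof}

For each copy $G$, let $\zeta_G$ be the expectation of $z_G$ given the sender's bids
in $G$, when the receiver plays his or her equilibrium strategy. We regard
$\zeta_G$ as a fixed function of the sender's bids in $G$. Define $\tZ$ from the
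$\zeta_G$ in the same way that $Z$ is defined from the $z_G$. The advantage of $\tZ$
is that its coordinates on Alice's blocks depend only on her bids, and its
coordinates on Bob's blocks depend only on his.

\begin{definition}
A \emph{recoupling} is a mixed strategy of Alice whose marginal distribution on
each copy $G$ is the same as that of her equilibrium strategy.
\end{definition}

The equilibrium strategy is itself a recoupling. We write $\E$ for expectations in
equilibrium, and $\E'$ for expectations when Alice plays a given recoupling against
Bob's equilibrium strategy.

\begin{claim}\label{cl:recouple}
Every recoupling satisfies $\E'\|Z-\tZ\|_1=O(nL^{-1/2})$ and
\[
\E'\,W_1(\tZ)\le\E\,W_1(\tZ)+O(L^{-1/2}).
\]
\end{claim}
\begin{proof}
Under a recoupling, the joint distribution of the bids and coins in any one copy is
the same as in equilibrium. By Lemma~\ref{lem:gadget},
$\E'|z_G-\zeta_G|\le L^{-1/2}$ for every good copy. Together with
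Claim~\ref{cl:good}, this gives the first bound.

For the same reason, a recoupling preserves Alice's expected payment and the
expectation of $V_1$. Her regret is at most $n/L^4$, so
$\E'W_1(Z)\le\E W_1(Z)+1/L$. The derivatives of $W_1$ are $O(1/n)$, so by the first
bound, replacing $Z$ by $\tZ$ changes each side by $O(L^{-1/2})$.
\end{proof}

\subsection{Proof part III: announcing an action}

We now show that Alice can announce any action while losing almost nothing in the
concave term. In each block she shifts the two halves in opposite directions. This
moves the signal and leaves the total nearly unchanged.

\begin{claim}\label{cl:send}
For every $k\in[N]$ there is a recoupling with
\[
\E'\,p_k(\tZ)\ge1-O(L^{-1/2})\qquad\text{and}\qquad
\E'\,C_1(\tZ)\ge\E\,C_1(\tZ)-1/L .
\]
\end{claim}
\begin{proof}
Let $\nu_G$ be the equilibrium distribution of Alice's bids in copy $G$. She treats
the blocks independently. In Bob's blocks, and in those of her own blocks that are
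not good, she draws her bids in each copy independently from $\nu_G$.

Consider a good block $b=(1,t)$. For a copy $G$ in this block and
$\theta\in[-1,1]$, let $\nu_G^\theta$ be the distribution whose density with
respect to $\nu_G$ is
\[
1+\theta c\cdot\frac{\zeta_G-\E\zeta_G}{\Var\zeta_G}.
\]
This density has mean $1$. It is nonnegative because $|\zeta_G-\E\zeta_G|\le1$ and,
by Lemma~\ref{lem:gadget}, $\Var\zeta_G\ge c$. Under $\nu_G^\theta$ the mean of
$\zeta_G$ is $\E\zeta_G+\theta c$.

Let $D=\E[\tZ_b^+-\tZ_b^-]$. Since $\chi$ has period $2c$ and attains $\pm1$, there
are $\theta_1\in[-1,0)$ and $\theta_2\in(0,1]$ with
\[
\chi(D+2c\theta_1)=\chi(D+2c\theta_2)=e_{k,t}.
\]
Alice draws $\theta\in\{\theta_1,\theta_2\}$ with the probabilities that make its
mean zero. Given $\theta$, she draws her bids independently in the copies of the
block, from $\nu_G^{\theta}$ in the half $+$ and from $\nu_G^{-\theta}$ in the half
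$-$. The densities are affine in $\theta$, so her marginal on each copy is $\nu_G$.
The strategy is therefore a recoupling.

Given $\theta$, the variables $\tZ_b^+$ and $\tZ_b^-$ are independent, and each is
an average of $L$ independent variables in $[0,1]$. So $\tZ_b^+-\tZ_b^-$ has
conditional mean $D+2c\theta$ and conditional variance at most $1/(2L)$. As $\chi$
is Lipschitz,
\[
\E'\big[e_{k,t}\cdot\chi(\tZ_b^+-\tZ_b^-)\big]\ge1-O(L^{-1/2}).
\]
Averaging over $t$ and using Claim~\ref{cl:good}, we get
$\E'r^1_k(\tZ)\ge1-O(L^{-1/2})$. The first inequality of the claim follows from
$\psi(r)\ge1-12(1-r)$.

For the second inequality, evaluate $U_b^1$ and $\bar U^1$ at $\tZ$. Every random
variable $U$ satisfies $\E\phi(U)=\phi(\E U)-\Var U$. A recoupling preserves the
means of $U_b^1$ and $\bar U^1$, so it suffices to compare variances. In a good
block of Alice, the conditional mean of $U^1_b=\tZ_b^++\tZ_b^-$ does not depend on
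$\theta$. Hence, under our recoupling, $U^1_b$ has variance at most $1/(2L)$ in each
of her blocks, good or not. Her blocks thus contribute to $\bar U^1$ a term of
variance at most $1/(8L)$. On Bob's blocks the variables $U^1_b$ depend only on his
bids. Their joint distribution is unchanged, and under both strategies of Alice
they are independent of the variables on her blocks. So $\Var\bar U^1$ grows by at
most $1/(8L)$, and $\frac1{2n}\sum_b\Var U^1_b$ grows by at most $1/(4L)$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:embed}}

Let $\bar p=\E\,p(\tZ)$ and $\bar q=\E\,q(\tZ)$. These are nonnegative vectors of
total mass at most $1$. The vector $p(\tZ)$ depends only on Alice's bids and
$q(\tZ)$ depends only on Bob's, so they are independent. Therefore
\[
\E\,H_1(\tZ)=\sum_k\bar p_k\big(1+(A\bar q)_k\big).
\]
For the same reason, the recoupling of Claim~\ref{cl:send} for the action $k$
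satisfies
\[
\E'H_1(\tZ)\ge\E'p_k(\tZ)\cdot\big(1+(A\bar q)_k\big)
\ge1+(A\bar q)_k-O(L^{-1/2}),
\]
and it lowers the expectation of $2KC_1(\tZ)$ by $O(1/L)$ at most. Take the $k$
that maximizes $(A\bar q)_k$. By Claim~\ref{cl:recouple}, for some
$\Delta=O(L^{-1/2})$,
\[
\|\bar p\|_1+\bar p^\top A\bar q\ \ge\ 1+\max_k(A\bar q)_k-\Delta .
\]
Since $\|\bar p\|_1\le1$ and $\bar p^\top A\bar q\le\max_k(A\bar q)_k$, we conclude
that
\begin{equation}\label{eq:nash}
\|\bar p\|_1\ge1-\Delta\qquad\text{and}\qquad
\bar p^\top A\bar q\ge\max_k(A\bar q)_k-\Delta .
\end{equation}
The construction is symmetric, so the analogous inequalities hold for Bob.

Let $p^*$ and $q^*$ be the distributions of $\alpha(S)$ and $\beta(S)$. By
Claims~\ref{cl:smooth}(a) and~\ref{cl:recouple},
$\|\E\,p(Z)-\bar p\|_1=O(L^{-1/2})$. Also $p_k(Z)\le\mathbf 1[\alpha(S)=k]$ for
every $k$, so
\[
\|p^*-\E\,p(Z)\|_1=1-\|\E\,p(Z)\|_1=O(L^{-1/2})
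\]
by \eqref{eq:nash}. Thus $\|p^*-\bar p\|_1=O(L^{-1/2})$, and likewise
$\|q^*-\bar q\|_1=O(L^{-1/2})$. By \eqref{eq:nash} and its analogue for Bob,
$(p^*,q^*)$ is an $O(L^{-1/2})$-equilibrium of $(A,B)$. A suitable
$L=\Theta(\eta^{-2})$ makes it an $\eta$-equilibrium, and gives
$\eps=1/(5L^5)=\Omega(\eta^{10})$ and $|M|=4nL(L+1)=O(\eta^{-4}\log N)$. \qed

\section{Impossibility Results for Submodular Valuations}\label{sec:lower}

We use the following theorem. The bound $N^{\Omega(1)}$, which is all that we need,
was first proved in \cite{BR17}.

\begin{theorem}[{\cite[Theorem 1]{GR18}}]\label{thm:gr}
There is a constant $\eta_0>0$ such that the following problem has randomized
communication complexity $N^{2-o(1)}$. Alice holds $A\in[0,1]^{N\times N}$ and Bob
holds $B\in[0,1]^{N\times N}$, both of constant precision, and they must output an
$\eta_0$-equilibrium of $(A,B)$.
\end{theorem}

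\begin{theorem}\label{thm:main}
For every $\mu>0$ there is $\eps>0$ such that, for every $\lambda$ and every choice
of the tie-breaking biases, finding an $\eps$-equilibrium of the
$(\mu,\lambda)$-auction with two normalized monotone submodular bidders and $m$
items takes $2^{\Omega(m)}$ bits of randomized communication.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:embed} with $\eta=\eta_0/4$, and let $\eps$ be the resulting
constant. For large $m$ we can choose $N=2^{\Omega(m)}$ so that the embedding uses
at most $m$ items. We add items of no value to reach exactly $m$. This is harmless,
since an $\eps$-equilibrium restricts to an $\eps$-equilibrium on the original
items.

Given $A$ and $B$, the players compute their valuations without communication and
run the protocol for the auction. Suppose that it succeeds, and let $(p^*,q^*)$ be
the $\eta$-equilibrium of $(A,B)$ given by Theorem~\ref{thm:embed}. The players now
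play the auction $O(\eta^{-2}\log N)$ times, exchanging their sampled bids and the
results of the coins. This takes $\poly(m)$ bits. Let $\hat p$ and $\hat q$ be the
empirical distributions of $\alpha(S)$ and $\beta(S)$. By Hoeffding's inequality
and a union bound, with probability at least $0.9$ all of the quantities
\[
\big(A(\hat q-q^*)\big)_k,\qquad \big((\hat p-p^*)^\top B\big)_l,\qquad
(\hat p-p^*)^\top Aq^*,\qquad (p^*)^\top B(\hat q-q^*)
\]
are at most $\eta$ in absolute value. In that case
\[
\hat p^\top A\hat q\ \ge\ (p^*)^\top Aq^*-2\eta\ \ge\ \max_k(Aq^*)_k-3\eta
\ \ge\ \max_k(A\hat q)_k-4\eta ,
\]
and similarly for Bob. So with probability at least $0.6$ the pair
$(\hat p,\hat q)$, which both players know, is an $\eta_0$-equilibrium. Each player
can check his or her own regret, so a constant number of repetitions achieves any
constant error probability. By Theorem~\ref{thm:gr}, the protocol for the auction
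uses at least $N^{2-o(1)}-\poly(m)=2^{\Omega(m)}$ bits.
\end{proof}

We end with two corollaries. In the first, a \emph{value query} asks for $v_i(S)$,
and a \emph{demand query} asks for a most profitable bundle at given item prices.
In an \emph{uncoupled dynamic} the auction is played repeatedly, with bids of
$\poly(m)$ bits, and a bidder's mixed strategy in each round depends only on his
own valuation, his own randomness and the past bids. The link between such dynamics
and communication is due to \cite{CS04,HM10}.

\begin{corollary}
Let $\mu$ and $\eps$ be as in Theorem~\ref{thm:main}. A randomized algorithm that
finds an $\eps$-equilibrium needs $2^{\Omega(m)}$ value and demand queries. If, on
every instance, the strategies of an uncoupled dynamic in round $T(m)$ form an
$\eps$-equilibrium with probability at least $2/3$, then $T(m)=2^{\Omega(m)}$.
\end{corollary}
\begin{proof}
The values in our instances are rationals with $\poly(m)$ bits. So each query, and
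each round, can be simulated with $\poly(m)$ bits of communication.
\end{proof}

The second corollary concerns running time. Rubinstein \cite{Rub16} proved that,
under the Exponential Time Hypothesis for PPAD, there is a constant $\eta_1>0$ such
that computing an $\eta_1$-equilibrium of an $N\times N$ game takes time
$N^{\log^{1-o(1)}N}$.

\begin{corollary}
Assume the Exponential Time Hypothesis for PPAD. There is a constant $\eps>0$ such
that, for every $\delta\in(0,1)$, no algorithm computes an $\eps$-equilibrium of
the first price auction with two submodular bidders and uniform tie-breaking in
time $2^{m^{2-\delta}}$. This holds even if the valuations are given as tables of
$2^m$ numbers.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:embed} with $\eta=\eta_1$, so that $m=O(\log N)$. The code
(constructed greedily) and the two tables can be computed in time $\poly(N)$. Given
explicitly listed strategies, the distributions of $\alpha(S)$ and $\beta(S)$ can
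be computed in time polynomial in $N$ and the length of the list, by enumerating
the results of the coins. An algorithm as in the statement would thus solve the
game in time $2^{O(\log^{2-\delta}N)}$.
\end{proof}

\appendix

\section{Existence of Equilibria and Upper Bounds}\label{app}

Utilities are discontinuous at ties, so existence does not follow directly from
Nash's theorem. We verify it here, to show that Theorem~\ref{thm:main} concerns a
problem that always has a solution.

\begin{proposition}\label{prop:exist}
Let $\mu,\eps>0$ and let the two valuations be normalized and monotone. Then the
$(\mu,\lambda)$-auction has an $\eps$-equilibrium in which every bid is a multiple
of $\tau=1/\lceil m/\eps\rceil$ and is at most $1/\mu+4\tau$.
\end{proposition}
\begin{proof}
Let $J$ be the least integer with $(2J-1)\tau\ge1/\mu+\tau$. Restrict Alice's bids
to $\{0,2\tau,\ldots,2J\tau\}$ and Bob's bids to
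$\{\tau,3\tau,\ldots,(2J-1)\tau\}$. The resulting finite game has a Nash
equilibrium. It suffices to show that, against bids on the opponent's grid, every
bid vector can be replaced by a distribution on one's own grid at a loss of at most
$m\tau\le\eps$.

First replace each bid above $1/\mu$ by $0$. This does not hurt, since winning with
such a bid costs more than $1$. Now consider a remaining bid $b$. If $b$ is not on
the opponent's grid, move it by at most $\tau$ to a point of one's own grid that
beats the same opposing bids. If $b>0$ is on the opponent's grid, flip a coin with
the tie-breaking bias of the item, and bid $b+\tau$ or $b-\tau$ according to
whether it indicates a win or a loss. These changes preserve the distribution of
the allocation and cost at most $\tau$ per item. The only case left is a bid of $0$
by Bob, which we raise to $\tau$. By monotonicity this too costs at most $\tau$.
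\end{proof}

For constant $\mu$ and $\eps$, the finite game in this proof has $2^{O(m\log m)}$
actions and payoffs of magnitude $O(m)$. Applying the proof with a smaller constant
in place of $\eps$, we obtain the upper bounds mentioned in the introduction from
standard tools.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item By the sampling argument of \cite{LMM03}, there is an $\eps$-equilibrium in
which each bidder is uniform over a list of $\poly(m)$ bid vectors on the grid.
Each bidder can check his own regret, so such a pair of lists is a certificate of
polynomial length.
\item An $\eps$-equilibrium can be found with $O(2^m)$ bits. Alice sends her
valuation rounded down to multiples of $\eps/4$. Bob computes an
$(\eps/2)$-equilibrium of the above form for the rounded instance, and sends her
strategy back.
\item If both bidders run the multiplicative weights algorithm on their grids and
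exchange their sampled bids, then after $\poly(m)$ rounds the empirical
distribution of play is, with high probability, an $\eps$-approximate coarse
correlated equilibrium. This uses $\poly(m)$ bits of communication.
\end{itemize}

\end{document}
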